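\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{result}[theorem]{Result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\kk}{\Bbbk}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\operatorname{pt}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Cov}{\mathcal{U}}
\newcommand{\Nrv}{\mathcal{N}}
\newcommand{\Cg}{\mathsf{C}}
\newcommand{\Zg}{\mathsf{Z}}
\newcommand{\Bg}{\mathsf{B}}
\newcommand{\Hg}{\mathsf{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\itl}[1]{\overset{#1}{\sim}}

\title{A Short Proof of the Approximate Nerve Theorem}
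\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Approximate Nerve Theorem of Govc and Skraba says that a filtered simplicial complex and the nerve of an $\eps$-acyclic cover of it have $2(Q+1)\eps$-interleaved persistent homology, where $Q$ is the smaller of their dimensions. We give a short and elementary proof. The rows of the Mayer--Vietoris double complex are removed one at a time, and each removal is undone, up to a shift of $2\eps$, by the shift map itself. No spectral sequences, extension problems or acyclic carriers are needed. The same proof gives the same constant for multiparameter filtrations and arbitrary coefficients. In the original setting, with $Q\geq1$, a brief further argument lowers the constant to $2Q\eps$, which is optimal.
\end{abstract}

\maketitle

\section{Introduction}

When the pieces of a cover and their intersections are topologically trivial, the homology of the covered space depends only on which pieces meet. This is the homological Nerve Theorem.

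\begin{theorem}[{\cite[Theorem VII.4.4]{Brown}}]
Let $\Cov$ be a cover of a simplicial complex $X$ by subcomplexes, and let $\Nrv$ be its nerve. If each finite intersection of members of $\Cov$ is empty or acyclic, then $\Hg_*(X)\cong\Hg_*(\Nrv)$.
\end{theorem}

In topological data analysis the complex and the cover are filtered, and the theorem extends to persistent homology provided the hypothesis holds at every step \cite{CO}. Often, however, the intersections carry short-lived homology classes. Govc and Skraba introduced $\eps$-acyclic covers to allow for these, and bounded the resulting error.

\begin{result}[{\cite[Theorems 7.2 and 7.3]{GS}}]\label{result}
Let $\Nrv$ be the filtered nerve of an $\eps$-acyclic cover of a filtered complex $X$, and put $Q=\min(\dim X,\dim\Nrv)$. For every $n$, the modules $\Hg_n(X)$ and $\Hg_n(\Nrv)$ are $2(n+1)\eps$-interleaved. If $Q<\infty$, they are also $2(Q+1)\eps$-interleaved.
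\end{result}

The proof in \cite{GS} uses the Mayer--Vietoris spectral sequence and makes three estimates: from the nerve to $E^2$, from $E^2$ to $E^\infty$, and from $E^\infty$ to $\Hg_*(X)$. Their sum is about twice the stated bound. The excess is removed by a theory of left and right interleavings, which rests on the vanishing of $\operatorname{Ext}^2$ over $\kk[t]$.

Cavanna and Sheehy \cite{CS} proved the degreewise bound for finite covers of finite complexes without spectral sequences. They construct a chain map from the barycentric subdivision of the nerve to the covered complex, lift it to the blowup complex, and build chain homotopies for the composites. Nelson \cite{Nelson} gave a shorter argument in the special case of cover complexes, based on a filtered acyclic carrier theorem. Torras and Pennig \cite{TP} proved a related statement for the multinerve, assuming a compatible system of carriers.

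We prove Result~\ref{result} in full from the following observation. If $\cZ$ and $\cB$ are subcomplexes of a chain complex $E$ of $\kk[t]$-modules and $t^{2\eps}\cZ\subseteq\cB\subseteq\cZ$, then
\[
E/\cB\to E/\cZ,\quad[x]\mapsto[x],\qquad\text{and}\qquad E/\cZ\to E/\cB,\quad[x]\mapsto[t^{2\eps}x],
\]
are chain maps, and both composites equal $t^{2\eps}$. In an $\eps$-acyclic cover, the cycles and boundaries of each intersection satisfy precisely these inclusions. So we take for $E$ the double complex used in \cite{GS} and apply the observation once for each row that meets total degree $n$. There are at most $\min(n,Q)+1$ such rows. Since we pass to quotients, we never have to choose chains filling the local cycles, or homotopies reconciling such choices.

The tools are classical. The double complex argument goes back to Weil \cite{Weil}, and the quotients are the canonical truncations of its columns \cite[1.2.7]{Weibel}. Our contribution is to notice that these truncations are interleaved already as chain complexes, and that this suffices for the theorem.

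Sections~\ref{sec:prelim} and~\ref{sec:covers} contain the definitions and three elementary lemmas. We compare consecutive truncations in Section~\ref{sec:rows}, identify the two ends of the resulting tower in Section~\ref{sec:ends}, and count the steps in Section~\ref{sec:main}. Only basic simplicial homology and the long exact homology sequence are assumed. Sections~\ref{sec:apps} and~\ref{sec:lower} go beyond Result~\ref{result} and play no part in its proof.

\section{Preliminaries}\label{sec:prelim}

Our setting is that of \cite{GS}. Complexes and covers may be infinite, and coefficients lie in a field $\kk$.

\subsection{Topological preliminaries}

A \emph{filtered complex} is a simplicial complex $X$ with an increasing family of subcomplexes $(X^j)_{j\in\ZZ}$ whose union is $X$ and whose intersection is empty. A \emph{filtered cover} of $X\neq\emptyset$ is a family $\Cov=(U_i)_{i\in\Lambda}$ of subcomplexes, each with its own filtration, such that $X^j=\bigcup_iU_i^j$ for all $j$. For a finite non-empty set $I\subseteq\Lambda$, the intersection $U_I=\bigcap_{i\in I}U_i$ is filtered by $U_I^j=\bigcap_{i\in I}U_i^j$. The \emph{nerve} and its filtration are
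\[
\Nrv=\{I\mid U_I\neq\emptyset\},\qquad\Nrv^j=\{I\mid U_I^j\neq\emptyset\}.
\]
We write $D=\dim\Nrv$, $\Delta=\dim X$ and $Q=\min(D,\Delta)$. These may be infinite.

\subsection{Modules and interleavings}

A \emph{module} is a $\ZZ$-graded $\kk[t]$-module, with $t$ of degree one. The chains $\Cg_q(X)=\bigoplus_j\Cg_q(X^j)$ and the persistent homology $\Hg_q(X)=\bigoplus_j\Hg_q(X^j)$ are modules, on which $t$ acts through the inclusions $X^j\subseteq X^{j+1}$.

For $\eta\in\NN_0$, an \emph{$\eta$-morphism} is a $\kk[t]$-linear map that raises $j$ by $\eta$, and a \emph{morphism} is a $0$-morphism. Modules $M$ and $M'$ are \emph{$\eta$-interleaved}, written $M\itl{\eta}M'$, if there are $\eta$-morphisms in both directions whose two composites equal $t^{2\eta}$. Multiplying both maps by $t$ shows that the modules are then also $(\eta+1)$-interleaved. As in \cite{CS}, it is convenient to put the whole shift on one side.

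\begin{definition}
A morphism $\phi:M\to M'$ is an \emph{$\eta$-isomorphism} if there is an $\eta$-morphism $\psi:M'\to M$ with $\psi\phi=t^\eta$ and $\phi\psi=t^\eta$.
\end{definition}

In this case $(t^\eta\phi,\psi)$ is an $\eta$-interleaving. If $\phi':M'\to M''$ is an $\eta'$-isomorphism with partner $\psi'$, then $\phi'\phi$ is an $(\eta+\eta')$-isomorphism with partner $\psi\psi'$.

\subsection{Double complexes}

A \emph{double complex} $A$ consists of modules $A_{p,q}$, zero unless $p,q\geq0$, and anticommuting differentials $\partial^0:A_{p,q}\to A_{p,q-1}$ along the \emph{columns} and $\partial^1:A_{p,q}\to A_{p-1,q}$ along the \emph{rows}. We write $\Hg_n(A)$ for the homology of the total complex, which has $\bigoplus_{p+q=n}A_{p,q}$ in degree $n$ and differential $d=\partial^0+\partial^1$. The next two lemmas are standard (see \cite[Lemma 2.7.3]{Weibel} and \cite[Section VII.4]{Brown}), and we include their proofs.

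\begin{lemma}\label{lem:exact}
A surjective morphism of double complexes induces an isomorphism on homology if its kernel has exact rows or exact columns.
\end{lemma}

\begin{proof}
By the long exact sequence, it suffices to show that each $n$-cycle $z\neq0$ of the kernel bounds in the kernel. By symmetry, assume that the rows are exact. Let $z_{p,q}$ be the non-zero component of $z$ with largest $q$. Then $dz=0$ gives $\partial^1z_{p,q}=0$, so $z_{p,q}=\partial^1y$ for some $y$ in position $(p+1,q)$ of the kernel. The cycle $z-dy$ lies in the rows below $q$. After at most $q+1$ such steps we reach $0$.
\end{proof}

Fix a total order on $\Lambda$. The \emph{Mayer--Vietoris double complex} $E$ of the cover is given by
\[
E_{p,q}=\bigoplus_{I\in\Nrv,\ |I|=p+1}\Cg_q(U_I),\qquad
\partial^0(c,I)=(-1)^p(\partial c,I),\qquad
\partial^1(c,I)=\sum_{l=0}^p(-1)^l(c,I\setminus\{i_l\}).
\]
Here $(c,I)$ denotes the chain $c$ in the summand indexed by $I=\{i_0<\dots<i_p\}$, and $\partial^1=0$ for $p=0$. Note that $E_{p,q}=0$ if $p>D$ or $q>\Delta$.

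\begin{lemma}\label{lem:mv}
$\Hg_*(E)\cong\Hg_*(X)$.
\end{lemma}

\begin{proof}
Regard $\Cg_*(X)$ as a double complex concentrated in column $0$, and map $E$ to it by $(c,\{i\})\mapsto c$. At filtration step $j$, the sequence
\[
\cdots\to E_{1,q}\to E_{0,q}\to\Cg_q(X)\to0
\]
is a direct sum over the $q$-simplices $\sigma$ of $X^j$. The summand of $\sigma$ is the augmented chain complex of the full simplex on the non-empty set $\{i\mid\sigma\in U_i^j\}$, which is exact. So the map is surjective, its kernel has exact rows, and Lemma~\ref{lem:exact} applies.
\end{proof}

\section{$\eps$-Acyclic Covers}\label{sec:covers}

Let $\pt_a$ be the filtered complex consisting of one vertex, which appears at time $a$.

\begin{definition}[\cite{GS}]
Let $\eps\in\NN_0$. A filtered cover is \emph{$\eps$-acyclic} if every $I\in\Nrv$ admits an $a\in\ZZ$ with $\Hg_q(U_I)\itl{\eps}\Hg_q(\pt_a)$ for all $q$.
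\end{definition}

Write $\Bg_q(U_I)\subseteq\Zg_q(U_I)\subseteq\Cg_q(U_I)$ for the modules of boundaries and of \emph{reduced} cycles. Thus $\Zg_0(U_I)$ consists, at each step $j$, of the $0$-chains whose coefficients sum to zero. The proof uses the hypothesis only through the following consequence, which Cavanna and Sheehy \cite{CS} take as their definition.

\begin{lemma}\label{lem:local}
If $\Cov$ is $\eps$-acyclic, then $t^{2\eps}\Zg_q(U_I)\subseteq\Bg_q(U_I)$ for all $I\in\Nrv$ and $q\geq0$.
\end{lemma}

\begin{proof}
The map $\Hg_q(U_I^j)\to\Hg_q(U_I^{j+2\eps})$ factors through $\Hg_q(\pt_a^{j+\eps})$. For $q>0$ it is therefore zero. For $q=0$ it has rank at most one, so all vertices of $U_I^j$ lie in a single component of $U_I^{j+2\eps}$. Their differences, which span the reduced $0$-cycles, are then boundaries in $U_I^{j+2\eps}$.
\end{proof}

\section{Approximating Higher Rows}\label{sec:rows}

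For $r\geq0$, define $\cZ_r\subseteq E$ by keeping all rows above row $r$, the cycles in row $r$, and nothing below. Define $\cB_r$ in the same way using boundaries. Explicitly, with sums over the $p$-simplices $I$ of $\Nrv$,
\[
(\cZ_r)_{p,q}=\begin{cases}E_{p,q};&q>r,\\ \bigoplus_I\Zg_r(U_I);&q=r,\\ 0;&q<r,\end{cases}
\qquad\qquad
(\cB_r)_{p,q}=\begin{cases}E_{p,q};&q>r,\\ \bigoplus_I\Bg_r(U_I);&q=r,\\ 0;&q<r.\end{cases}
\]
Both are preserved by $\partial^0$, which sends row $r+1$ to boundaries and kills cycles. Both are preserved by $\partial^1$, since inclusions of complexes preserve reduced cycles and boundaries. Thus we have a chain of double complexes
\[
E\supseteq\cZ_0\supseteq\cB_0\supseteq\cZ_1\supseteq\cB_1\supseteq\cdots.
\]

\begin{proposition}\label{prop:step}
Let $n,r\geq0$.
\begin{enumerate}
\item The projection induces an isomorphism $\Hg_n(E/\cZ_{r+1})\to\Hg_n(E/\cB_r)$.
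\item If $\Cov$ is $\eps$-acyclic, the projection induces a $2\eps$-isomorphism $\Hg_n(E/\cB_r)\to\Hg_n(E/\cZ_r)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The kernel of the projection is $\cB_r/\cZ_{r+1}$. Each of its columns is a direct sum of complexes
\[
0\to\Cg_{r+1}(U_I)/\Zg_{r+1}(U_I)\xrightarrow{\ \pm\partial\ }\Bg_r(U_I)\to0.
\]
These are exact by the definition of cycles and boundaries, so Lemma~\ref{lem:exact} applies.

(2) By Lemma~\ref{lem:local}, $t^{2\eps}\cZ_r\subseteq\cB_r$. Hence $x+\cZ_r\mapsto t^{2\eps}x+\cB_r$ is a well-defined chain map $E/\cZ_r\to E/\cB_r$. It is a $2\eps$-morphism, and its composite with the projection, in either order, is $t^{2\eps}$. The same then holds on homology.
\end{proof}

\section{From Truncations to Homology}\label{sec:ends}

The quotients $E/\cZ_r$ compute the homology of the nerve for small $r$, and that of $X$ for large $r$. This is true for every filtered cover.

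\begin{proposition}\label{prop:ends}
Let $n\geq0$.
\begin{enumerate}
\item If $r=\max(0,n-D)$, then $\Hg_n(E/\cZ_r)\cong\Hg_n(\Nrv)$.
\item If $r>\min(n,\Delta)$, then $\Hg_n(E/\cZ_r)\cong\Hg_n(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose $n\leq D$, so that $r=0$. The quotient $E/\cZ_0$ is concentrated in row $0$. At step $j$, summing coefficients identifies its summand $\Cg_0(U_I^j)/\Zg_0(U_I^j)$ with $\kk$ if $I\in\Nrv^j$, and this summand is zero otherwise. Under this identification $\partial^1$ is the simplicial boundary of $\Nrv^j$, and $t$ is induced by $\Nrv^j\subseteq\Nrv^{j+1}$. Hence $E/\cZ_0\cong\Cg_*(\Nrv)$.

If $n>D$, then $\Hg_n(\Nrv)=0$. Also $\Hg_n(E/\cZ_r)\cong\Hg_n(E/\cB_{r-1})$ by Proposition~\ref{prop:step}(1). This vanishes too, since the non-zero entries of $E/\cB_{r-1}$ satisfy $p+q\leq D+(r-1)=n-1$.

(2) If $r>\Delta$ then $\cZ_r=0$, and if $r>n$ then $\cZ_r$ is zero in total degrees at most $n$. In both cases $\Hg_n(\cZ_r)=\Hg_{n-1}(\cZ_r)=0$, so the projection $\Hg_n(E)\to\Hg_n(E/\cZ_r)$ is an isomorphism. Now apply Lemma~\ref{lem:mv}.
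\end{proof}

\section{Main Theorem}\label{sec:main}

It remains to count the steps between the two ends.

\begin{theorem}\label{thm:main}
Let $\Cov$ be an $\eps$-acyclic cover of $X$, let $n\geq0$, and put $m=\min(n,D,\Delta)$. Then there is a $2(m+1)\eps$-isomorphism $\phi:\Hg_n(X)\to\Hg_n(\Nrv)$. In particular,
\[
\Hg_n(X)\itl{2(n+1)\eps}\Hg_n(\Nrv)\qquad\text{and, if $Q<\infty$,}\qquad\Hg_*(X)\itl{2(Q+1)\eps}\Hg_*(\Nrv).
\]
\end{theorem}

\begin{proof}
Put $s=\max(0,n-D)$. Since $s\geq0$ and $s+D\geq n$, we have $s+m\geq\min(n,\Delta)$. Proposition~\ref{prop:ends} therefore identifies the two ends of the sequence
\[
\Hg_n(X)\cong\Hg_n(E/\cZ_{s+m+1})\to\Hg_n(E/\cZ_{s+m})\to\cdots\to\Hg_n(E/\cZ_s)\cong\Hg_n(\Nrv).
\]
Each of the $m+1$ arrows is a $2\eps$-isomorphism by Proposition~\ref{prop:step}, so their composite is a $2(m+1)\eps$-isomorphism. The two interleavings follow because $m\leq n$ and $m\leq Q$.
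\end{proof}

This completes the proof of Result~\ref{result}.

\section{Applications}\label{sec:apps}

Govc and Skraba point out in \cite[Section 10]{GS} that their proof of the constant $2(Q+1)\eps$ does not extend to several parameters, because it needs projective dimension at most one. The proof above has no such restriction.

Let $J$ be $\ZZ^k$ or $\RR^k$ with the coordinatewise order, and let $R$ be a commutative ring. Define filtered complexes, covers and nerves as before, with $j$ ranging over $J$. A module is now a functor $M$ from $J$ to $R$-modules. For $v\geq0$ in $J$, a $v$-morphism is a natural family of maps $M^j\to(M')^{j+v}$, and $t^v$ denotes the family of structure maps $M^j\to M^{j+v}$. The definition of a $v$-isomorphism is unchanged. We may also let the error depend on the homological degree.

\begin{theorem}\label{thm:multi}
Let $\Cov$ be a $J$-filtered cover of $X$, and take coefficients in $R$. Let $v_0,v_1,\ldots\geq0$ be elements of $J$ such that every reduced $q$-cycle of $U_I^j$ bounds in $U_I^{j+v_q}$, for all $I\in\Nrv$, $j\in J$ and $q\geq0$. For $n\geq0$, put $s=\max(0,n-D)$ and $m=\min(n,D,\Delta)$. Then there is a $(v_s+\dots+v_{s+m})$-isomorphism $\Hg_n(X)\to\Hg_n(\Nrv)$.
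\end{theorem}

\begin{proof}
The maps in Lemma~\ref{lem:mv}, Proposition~\ref{prop:step}(1) and Proposition~\ref{prop:ends} are natural in $j$. They were shown to be isomorphisms one $j$ at a time, by arguments valid over any ring. The hypothesis gives $t^{v_r}\cZ_r\subseteq\cB_r$, so the proof of Proposition~\ref{prop:step}(2) shows that $\Hg_n(E/\cB_r)\to\Hg_n(E/\cZ_r)$ is a $v_r$-isomorphism. Compose over $r=s+m,\ldots,s$ as in Theorem~\ref{thm:main}.
\end{proof}

In particular, take $R=\kk$ and measure interleavings along $(1,\ldots,1)$, as usual. For an $\eps$-acyclic cover, the proof of Lemma~\ref{lem:local} gives the hypothesis with $v_q=(2\eps,\ldots,2\eps)$. So Result~\ref{result} holds with the same constants for any number of integer or real parameters.

\section{Lower Bounds}\label{sec:lower}

We return to $\ZZ$-filtrations and field coefficients. Examples for the degreewise bound are given in \cite{CS}. The bound in terms of $Q$ is described as tight in \cite{GS}, on the basis of examples attaining the three estimates of that proof separately. In fact, one step can be saved.

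\begin{proposition}\label{prop:sharp}
If $\Cov$ is an $\eps$-acyclic cover of $X$ and $1\leq Q<\infty$, then $\Hg_n(X)\itl{2Q\eps}\Hg_n(\Nrv)$ for all $n$.
\end{proposition}

\begin{proof}
Suppose $Q=\Delta$. Then $\Bg_\Delta(U_I)=0$, and $t$ is injective on chains, so $\Zg_\Delta(U_I)=0$ by Lemma~\ref{lem:local}. Thus $\cZ_\Delta=0$, and the sequence in the proof of Theorem~\ref{thm:main} may be started at $E/\cZ_{s+\Delta}=E$. It then has $\Delta$ arrows, as required.

Now suppose $Q=D$. For $n<D$, Theorem~\ref{thm:main} suffices. For $n\geq D$, it shows that $K=\ker\phi$ is killed by $t^{2(D+1)\eps}$, and hence by $t^{4D\eps}$. This means $K\itl{2D\eps}0$, which settles the case $n>D$, where $\Hg_n(\Nrv)=0$.

For $n=D$, the map $\phi$ is the composite $\Hg_D(E)\to\Hg_D(E/\cZ_D)\to\Hg_D(E/\cZ_0)$. The first map is onto, since $\Hg_{D-1}(\cZ_D)=0$, and the second is a $2D\eps$-isomorphism. Hence $L=\im\phi$ contains $t^{2D\eps}\Hg_D(\Nrv)$, so the inclusion $L\subseteq\Hg_D(\Nrv)$ is a $2D\eps$-isomorphism.

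Each simplex $I$ of $\Nrv$ has a birth time, since $\Hg_0(U_I)\itl{\eps}\Hg_0(\pt_a)$ forces $U_I^j=\emptyset$ for $j<a-\eps$. So $\Cg_D(\Nrv)$ is free over the principal ideal domain $\kk[t]$. As $D$ is the top dimension, $L\subseteq\Hg_D(\Nrv)\subseteq\Cg_D(\Nrv)$, and $L$ is free as well. Thus $\Hg_D(X)\to L$ has a $\kk[t]$-linear section, whose degree-preserving part is again a section. We conclude that $\Hg_D(X)\cong K\oplus L\itl{2D\eps}0\oplus\Hg_D(\Nrv)$.
\end{proof}

The first example of \cite[Section 9]{GS} shows that $2Q\eps$ is optimal. We recall it with a direct verification.

\begin{example}
Let $Q,\eps\geq1$. Let $X$ be the boundary of the simplex on $\{0,\ldots,Q+1\}$, and let $U_i$ be the facet opposite the vertex $i$. Let $X^j$ be the union of the $U_i$ with $2i\eps\leq j$, and put $U_i^j=U_i\cap X^j$.

For $I\in\Nrv$, the complex $U_I$ is the simplex on the complement of $I$. If $2r\eps\leq j<2(r+1)\eps$ with $0\leq r\leq Q$, then $U_I^j$ consists of the faces of $U_I$ that do not contain $\{0,\ldots,r\}$. If $r+1\notin I$, this is a cone with apex $r+1$. If $r+1\in I$, then $U_I^{j+2\eps}$ is the whole simplex $U_I$. For all other $j$, the complex $U_I^j$ is empty or equal to $U_I$. So $t^{2\eps}$ kills the reduced homology of $U_I$. An oldest vertex, born at time $a$ say, splits $\Hg_*(U_I)$ as the sum of $\Hg_*(\pt_a)$ and the reduced homology. Hence the cover is $\eps$-acyclic.

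Both $X$ and $\Nrv$ are $Q$-spheres. The last facet of $X$ appears at time $2(Q+1)\eps$. The last facet of $\Nrv$ appears together with the vertex $0$ of $X$, at time $2\eps$. Therefore $\Hg_Q(X)\cong t^{2(Q+1)\eps}\kk[t]$ and $\Hg_Q(\Nrv)\cong t^{2\eps}\kk[t]$. An $\eta$-interleaving must send the generator of the second module to a non-zero element of the first, so $\eta\geq2Q\eps$.
\end{example}

\section{Discussion}

The tower used here is closely related to the spectral sequence of \cite{GS}. Apart from the use of reduced cycles in row $0$, the filtration $(\cZ_r)$ is Deligne's d\'ecalage \cite{Deligne} of the filtration by columns, and $\cZ_r/\cB_r$ is row $r$ of the $E^1$ page. The quotient $E/\cB_0$ is the chain complex of the multinerve of \cite{CGG}.

The saving comes from inverting each step before taking homology. The long exact sequence alone shows only that $\Hg_n(E/\cB_r)\to\Hg_n(E/\cZ_r)$ has kernel and cokernel killed by $t^{2\eps}$. For $r\geq1$, these correspond to the extension problems and the higher differentials of \cite{GS}. Treating kernel and cokernel separately costs a factor of two, and for general morphisms of multiparameter modules that factor cannot be recovered \cite[Remark 6.7]{BL}. On chains, the single map $[x]\mapsto[t^{2\eps}x]$ accounts for both.

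\begin{thebibliography}{99}

\bibitem{BL} U.~Bauer and M.~Lesnick, \emph{Induced matchings and the algebraic stability of persistence barcodes}, J. Comput. Geom. \textbf{6} (2015), no.~2, 162--191. arXiv:1311.3681.

\bibitem{Brown} K.~S.~Brown, \emph{Cohomology of Groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{CS} N.~J.~Cavanna and D.~R.~Sheehy, \emph{The Generalized Persistent Nerve Theorem}, arXiv:1807.07920, 2018.

\bibitem{CO} F.~Chazal and S.~Y.~Oudot, \emph{Towards persistence-based reconstruction in Euclidean spaces}, Proc. 24th Symposium on Computational Geometry, 2008, 232--241.

\bibitem{CGG} \'E.~Colin de Verdi\`ere, G.~Ginot and X.~Goaoc, \emph{Helly numbers of acyclic families}, Adv. Math. \textbf{253} (2014), 163--193.

\bibitem{Deligne} P.~Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem{GS} D.~Govc and P.~Skraba, \emph{An Approximate Nerve Theorem}, Found. Comput. Math. \textbf{18} (2018), 1245--1297. Section and theorem numbers refer to the preprint, arXiv:1608.06956.

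\bibitem{Nelson} B.~J.~Nelson, \emph{Parameterized Vietoris--Rips filtrations via covers}, arXiv:2205.01539, 2022.

\bibitem{TP} \'A.~Torras and U.~Pennig, \emph{Interleaving Mayer--Vietoris spectral sequences}, arXiv:2105.03307, 2021.

\bibitem{Weibel} C.~A.~Weibel, \emph{An Introduction to Homological Algebra}, Cambridge University Press, 1994.

\bibitem{Weil} A.~Weil, \emph{Sur les th\'eor\`emes de de Rham}, Comment. Math. Helv. \textbf{26} (1952), 119--145.

\end{thebibliography}

\end{document}
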